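\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\N{\mathbb N}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\ddc{\mathrm{dd}^c}\def\d{\mathrm d}\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Rigidity of the Green measure and of the Julia set for H\'enon--Sibony maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two H\'enon--Sibony maps of $\C^k$ have the same Green measure exactly when they have commuting iterates. In $\C^3$, one of them then shares an iterate with the other or with its inverse. We also prove that a dominant polynomial map sending the forward Julia set of a H\'enon--Sibony map $f$ into itself is an automorphism commuting with an iterate of $f$. This extends a theorem of Vigny.
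\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020): 37F80, 32H50, 14R10}

\section{Introduction}

Let $f$ be a polynomial automorphism of $\C^k$ of degree $d_f>1$, and let $\delta_f$ be the degree of $f^{-1}$. The indeterminacy sets $I_f^+$ and $I_f^-$ of $f$ and $f^{-1}$ lie in the hyperplane at infinity $H_\infty\subset\P^k$. When they are disjoint, $f$ is called regular, or a \emph{H\'enon--Sibony map} \cite{Sibony}. In that case $s_f:=\dim I_f^-+1$ satisfies $\dim I^+_f=k-s_f-1$ and $d_f^{s_f}=\delta_f^{k-s_f}$. We drop the index $f$ when no confusion can arise.

The points whose forward (resp.\ backward) orbit is bounded form the \emph{forward Julia set} $K_f^+$ (resp.\ the \emph{backward Julia set} $K_f^-$), and $K_f:=K_f^+\cap K_f^-$ is compact. The sets $K_f^\pm$ are the zero loci of the continuous plurisubharmonic (psh) \emph{Green functions}
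\[
G_f^+:=\lim_{n\to\infty} d^{-n}\log^+\|f^n\|,\qquad G_f^-:=\lim_{n\to\infty} \delta^{-n}\log^+\|f^{-n}\|.
\]
The \emph{Green measure} $\mu_f:=(\ddc G_f^+)^s\wedge(\ddc G_f^-)^{k-s}$ is the measure of maximal entropy of $f$.

How much of $f$ can be recovered from these objects? Say that $f$ and $g$ \emph{share an iterate} if $f^n=g^m$ for some $n,m\ge1$. In dimension $2$, Lamy \cite{Lamy} showed that this follows from $K_f^+=K_g^+$; see \cite{BPV,BV} for refinements. By Lamy and Dujardin--Favre \cite{DF}, if two H\'enon--Sibony maps of $\C^2$ satisfy $\mu_f=\mu_g$, then $f$ shares an iterate with $g$ or $g^{-1}$. The proof uses analytic continuation of $G_f^+$, which is pluriharmonic outside $K_f^+$. We refer to Dujardin \cite{Dujardin} for plane automorphisms which are not regular in the same coordinates, and to Zhang \cite{Zhang} for regular polynomial endomorphisms.

In any dimension, Vigny \cite{Vigny} recently proved that two H\'enon--Sibony maps with $K_f^+=K_g^+$ share an iterate. He also observed that the statement on measures fails in $\C^4$: if $h$ is a H\'enon map, the commuting maps $(h,h)$ and $(h,h^{-1})$ have the same Green measure. Our main result identifies the correct statement in every dimension.

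\begin{theorem}\label{tm_measure}
For two H\'enon--Sibony maps $f$ and $g$ of $\C^k$, the following are equivalent:
\begin{enumerate}
\item $\mu_f=\mu_g$;
\item $\supp\mu_f=\supp\mu_g$;
\item $K_f=K_g$;
\item $f^n\circ g^m=g^m\circ f^n$ for some $n,m\geq1$.
\end{enumerate}
Assume that these conditions hold. Then $f$ and $g$ share an iterate if and only if $I_f^+=I_g^+$. If $I_f^+$ or $I_f^-$ is a point, in particular if $k\le3$, then $f$ shares an iterate with $g$ or with $g^{-1}$.
\end{theorem}

\begin{corollary}\label{cor_periodic}
Two H\'enon--Sibony maps defined over $\overline{\mathbb Q}$ have a Zariski dense set of common periodic points if and only if they have commuting iterates.
\end{corollary}

Our second result concerns the forward Julia set. Vigny's theorem corresponds to $\phi=\mathrm{id}$ and $K_f^+=K_g^+$.

\begin{theorem}\label{tm_Julia}
Let $f$ and $g$ be H\'enon--Sibony maps of $\C^k$ with $s_f\le s_g$. Let $\phi:\C^k\to\C^k$ be a dominant polynomial map such that $G_g^+$ is bounded on $\phi(K_f^+)$. Then $\phi$ is an automorphism and $\phi\circ f^n=g^m\circ\phi$ for some $n,m\ge1$. Moreover:
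\begin{itemize}
\item[(a)] Two polynomial automorphisms with the same forward Julia set share an iterate as soon as each of them is conjugate in $\mathrm{Aut}(\C^k)$ to a H\'enon--Sibony map.
\item[(b)] A dominant polynomial map sends $K_f^+$ into itself if and only if it is an automorphism commuting with an iterate of $f$. The number of such maps of degree at most $D$ is bounded in terms of $k$, $d_f$ and $D$.
\item[(c)] If $K_f^+=K_g^+$, then $g^m=f^n$ for some $n,m\geq 1$, with $m$ bounded in terms of $k$ and $d_f$ only.
\end{itemize}
\end{theorem}

In (a), the two conjugacies are unrelated. This settles, for polynomial changes of coordinates, a question raised at the end of \cite[Section 4]{Vigny}. Both theorems rest on the following finiteness statement.

\begin{theorem}\label{tm_finite}
Let $f$ be a H\'enon--Sibony map of $\mathbb A^k$ over an algebraically closed field of characteristic $0$, and let $D\ge1$. Then
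\[
N_D(f):=\{\phi\in\mathrm{Aut}(\mathbb A^k)\ ;\ \forall n\in\N,\ \deg(f^n\circ\phi\circ f^{-n})\le D\}
\]
is finite, of cardinality bounded in terms of $k$, $d_f$ and $D$. Each of its elements commutes with an iterate of $f$.
\end{theorem}

Vigny proved that $N_1(f)$ is finite over $\C$, using currents and entropy. He asked for an algebraic proof and raised the case of positive characteristic. Our proof is algebraic, and finiteness fails in positive characteristic (Example~\ref{ex_p}).

The article is organized as follows. Section~\ref{sec2} collects preliminary facts. In Section~\ref{sec3}, we show that no polynomial vector field is an eigenvector of $f$, which gives Theorem~\ref{tm_finite}. Theorem~\ref{tm_Julia} is deduced in Section~\ref{sec4}. The main difficulty in Theorem~\ref{tm_measure} is that the Green functions need not be pluriharmonic outside the Julia sets. In Section~\ref{sec5}, we show that if $\mu_f=\mu_g$, then the top-degree parts of iterates of each map preserve the indeterminacy sets of the other. The maps $f\circ g$ and $f\circ g\circ f$ then have a common attracting set at infinity, near which their Green functions agree. In Section~\ref{sec6}, we propagate such an equality along stable manifolds. Section~\ref{sec7} completes the proof, and Section~\ref{sec8} contains examples and open questions.

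\section{Preliminary facts on H\'enon--Sibony maps}\label{sec2}

Let $f_+$ and $f_-$ be the homogeneous parts of top degree of $f$ and $f^{-1}$. Let
\[
X_f^+:=\{f_-=0\},\qquad X_f^-:=\{f_+=0\}
\]
be the cones over $I_f^-$ and $I_f^+$. We use the following facts from \cite{Sibony,DS_rigidity}.
\begin{itemize}
\item We have $f_\pm(\C^k)=f_\pm(X_f^\pm)=X_f^\pm$. Thus $X_f^+$ and $X_f^-$ are irreducible, of dimensions $s$ and $k-s$, and they meet only at $0$.
\item For $n\ge1$, $f^n$ is a H\'enon--Sibony map with top-degree parts $f_\pm^n$. It has the same indeterminacy sets and Green functions as $f$.
\item The function $G_f^\pm-\log\|z\|$ extends continuously to $H_\infty\setminus I_f^\pm$ and tends to $-\infty$ at $I_f^\pm$. In particular, $G_f:=\max(G_f^+,G_f^-)=\log^+\|z\|+O(1)$.
\item The currents $(\ddc G_f^+)^s$ and $(\ddc G_f^-)^{k-s}$ are supported on $K_f^+$ and $K_f^-$, and $\mu_f$ has mass $1$.
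\end{itemize}
We also use the domination principle \cite{BT}: if $u=\log^+\|z\|+O(1)$ and $v\le\log^+\|z\|+O(1)$ are psh on $\C^r$ and $v\le u$ on $\supp(\ddc u)^r$, then $v\le u$ everywhere.

\begin{lemma}\label{lem_green}
\begin{itemize}
\item[(i)] Each of the conditions (1), (2), (3) of Theorem~\ref{tm_measure} is equivalent to $G_f=G_g$.
\item[(ii)] If $v\le\log^+\|z\|+O(1)$ is psh and $v\le0$ on $K_f^+$, then $v\le G_f^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Both facts are classical. For $\eps>0$, the function $v^\pm:=\max(G_f,G_f^\pm+\eps)$ equals $G_f^\pm+\eps$ near $K_f$, so $(\ddc v^+)^s\wedge(\ddc v^-)^{k-s}\ge\mu_f$. Letting $\eps\to0$ gives $(\ddc G_f)^k\ge\mu_f$. This is an equality since both sides have mass $1$. By domination, $G_f$ is the largest psh function $v\le\log^+\|z\|+O(1)$ which is nonpositive on $\supp\mu_f$, and also the largest one which is nonpositive on $K_f$. This gives (i).

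Every point lies in an affine subspace $L$ of dimension $s$ whose closure avoids $I_f^+$. On $L$, we have $G_f^+=\log^+\|z\|+O(1)$. By slicing and the continuity of $G_f^+$, the measure $(\ddc G_f^+|_L)^s$ is supported on $K_f^+$. Domination on $L$ gives (ii).
\end{proof}

The Robin functions $\rho^\pm(z):=\lim_{t\to\infty}(G_f^\pm(tz)-\log|t|)$ satisfy $\rho^+\circ f_+=d\rho^+$, $\rho^-\circ f_-=\delta\rho^-$ and $\rho^\mp\circ f_\pm=-\infty$. Hence $B:=\{\max(\rho^+,\rho^-)\le0\}$ satisfies
\begin{equation}\label{eq_B}
B=(f_+^n)^{-1}(B)\cap(f_-^n)^{-1}(B)\qquad(n\ge1).
\end{equation}
The set $B$ is a compact neighborhood of $0$, and it depends only on $G_f$.

\section{Proof of Theorem~\ref{tm_finite}}\label{sec3}

In this section, the base field is algebraically closed of characteristic $0$. For a nonzero polynomial $P$, put
\[
\deg^+P:=\lim_{n\to\infty} d^{-n}\deg(P\circ f^n),\qquad \deg^-P:=\lim_{n\to\infty}\delta^{-n}\deg(P\circ f^{-n}).
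\]
Both sequences are non-increasing.

\begin{lemma}\label{lem_degree}
We have $\deg P\le2^{k-1}\max(\deg^+P,\deg^-P)$. Moreover, if $\deg^-P=0$, then $P$ is constant.
\end{lemma}

\begin{proof}
Fix $n\ge1$. Let $Y$ be the normalization of the closure of $\{(z,f^n(z),f^{-n}(z))\}$ in $(\P^k)^3$. Let $A$, $A_+$, $A_-$ be the pull-backs of $H_\infty$ by the three projections. They are nef, effective and supported on $Y\setminus\mathbb A^k$. As $d^{2n}A_--A_+$ and $\delta^{2n}A_+-A_-$ are effective and $A_\pm^k=1$, we have
\[
A_+^i\cdot A_-^{k-i}\le\min\bigl(d^{2ni},\delta^{2n(k-i)}\bigr).
\]
Put $E:=d^{-n}A_++\delta^{-n}A_-$. We have $A_+=d^nA$ over $\P^k\setminus I^+$ and $A_-=\delta^nA$ over $\P^k\setminus I^-$. Since $I^+\cap I^-=\varnothing$, the divisor $E-A$ is effective. Let $V$ be the closure in $Y$ of the divisor of $P$ in $\mathbb A^k$. No component of $V$ lies in the support of $E-A$, so
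\[
\deg P=V\cdot A^{k-1}\le V\cdot E^{k-1}=\sum_{j=0}^{k-1}\binom{k-1}{j}c_j,\qquad c_j:=\frac{V\cdot A_+^j\cdot A_-^{k-1-j}}{d^{nj}\delta^{n(k-1-j)}}.
\]
Let $a:=\deg(P\circ f^{-n})$ and $b:=\deg(P\circ f^n)$. Then $aA_+-V$ and $bA_--V$ are linearly equivalent to effective divisors. Using $d^s=\delta^{k-s}$, we get
\begin{align*}
c_j&\le a\delta^{-n}(\delta^{k-j}/d^j)^n\le a\delta^{-n}&&\text{for }j\ge s,\\
c_j&\le bd^{-n}(d^{j+1}/\delta^{k-1-j})^n\le bd^{-n}&&\text{for }j<s.
\end{align*}
Letting $n\to\infty$ gives the inequality. If $\deg^-P=0$, we apply it to $P\circ f^{-n}$ and find $\deg(P\circ f^{-n})\le2^{k-1}d^{-n}\deg^+P<1$ for $n$ large.
\end{proof}

For $k=2$, the next lemma follows from Brunella's theorem that H\'enon maps preserve no algebraic foliation \cite{Brunella}.

\begin{lemma}\label{lem_field}
A polynomial vector field $\xi$ such that $f_*\xi=\lambda\xi$ for some scalar $\lambda$ is zero.
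\end{lemma}

\begin{proof}
Assume $\xi\ne0$, so that $\lambda\neq0$. As a derivation, $\xi$ satisfies $\xi(P\circ f^n)=\lambda^n(\xi P)\circ f^n$ for $n\in\Z$, and it raises degrees by at most a constant. Hence $\deg^\pm(\xi P)\le\deg^\pm P$ whenever $\xi P\neq0$. By Lemma~\ref{lem_degree}, the polynomials $\xi^jP$ have bounded degree, so $\xi$ is locally finite. Its semisimple and locally nilpotent parts are derivations \cite[Section 1.3]{Essen}. By uniqueness of the Jordan decomposition, they satisfy the same equation as $\xi$. We may thus assume that $\xi$ is locally nilpotent or semisimple.

Let $\gamma(t)$ be a curve given by Laurent polynomials, with a pole of order $e>0$ at $t=\infty$. Its limit point avoids $I^+$ or $I^-$. Therefore:
\begin{itemize}
\item[$(*)$] either $f^n\circ\gamma$ has a pole of order $d^ne$ for all $n\ge0$, or $f^{-n}\circ\gamma$ has a pole of order $\delta^ne$ for all $n\ge0$.
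\end{itemize}

If $\xi$ is locally nilpotent, take $\gamma(t)=\exp(t\xi)(z)$ with $\xi(z)\ne0$. Then $f^n\circ\gamma(t)=\exp(\lambda^nt\xi)(f^n(z))$ has degree bounded independently of $n\in\Z$, contradicting $(*)$.

If $\xi$ is semisimple, the polynomial ring is graded by the eigenspaces $R_\alpha$ of $\xi$, and $f^*R_\alpha=R_{\lambda\alpha}$. Let $S$ be the finite set of eigenvalues occurring in the coordinate functions. It generates a nonzero free abelian group $\Lambda$ containing all the eigenvalues, and multiplication by $\lambda$ is an element $M$ of $\mathrm{GL}(\Lambda)$. An eigenvalue occurring in a polynomial of degree $m$ is a sum of at most $m$ elements of $S$. Hence $\|M^n\|=O(d^n)$ and $\|M^{-n}\|=O(\delta^n)$. The complex eigenvalues of $M$ are algebraic units, so their moduli are units too and cannot equal $d$ or $1/\delta$. Thus $\|M^n\|=o(d^n)$ and $\|M^{-n}\|=o(\delta^n)$.

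Choose a homomorphism $\ell:\Lambda\to\Z$ which is positive at some point of $S$, and a general point $z$. Define $\gamma$ by $P(\gamma(t))=t^{\ell(\alpha)}P(z)$ for $P\in R_\alpha$. It has a pole at $t=\infty$, and the pole of $f^n\circ\gamma$ has order at most $\max\ell(M^nS)$ for $n\in\Z$. This again contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm_finite}]
Every automorphism satisfies $\deg\phi^{-1}\le(\deg\phi)^{k-1}$ \cite{BCW}. Hence the pairs $(\phi,\phi^{-1})$ with $\phi\in N_D(f)$ form an affine algebraic set. If it is infinite, it contains a curve. At a smooth point $\phi$ of this curve, take a tangent vector $\dot\phi\ne0$ and put $\xi:=\dot\phi\circ\phi^{-1}$. Differentiating $\phi_n:=f^n\circ\phi\circ f^{-n}$ along the curve gives $f^n_*\xi=\dot\phi_n\circ\phi_n^{-1}$, which has degree at most $D^k$. So the fields $f_*^n\xi$, $n\ge0$, span a nonzero finite-dimensional space stable under $f_*$. This space contains an eigenvector, contradicting Lemma~\ref{lem_field}.

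Thus $N_D(f)$ is finite. Conjugation by $f$ maps it injectively into itself, so each element is periodic under this conjugation. Finally, when $f$ ranges over all automorphisms of degree at most $d$, the quadruples $(f,f^{-1},\phi,\phi^{-1})$ with $\phi\in N_D(f)$ form an algebraic set defined over $\mathbb Q$. The finite fibers of its projection to $(f,f^{-1})$ have bounded cardinality.
\end{proof}

\section{Proof of Theorem~\ref{tm_Julia}}\label{sec4}

As in \cite{Lamy,BPV,Vigny}, we bound degrees through the growth of Green functions. Let $D:=\deg\phi$ and $\phi_{m,n}:=g^m\circ\phi\circ f^{-n}$ for $m,n\ge0$. Lemma~\ref{lem_green}(ii) gives $G_g^+\circ\phi\le DG_f^++O(1)$. Hence
\begin{align*}
G_g^+\circ\phi_{m,n}&\le Dd_g^md_f^{-n}\log^+\|z\|+O(1),\\
G_g^-\circ\phi_{m,n}&\le D\delta_g^{-m}\delta_f^n\log^+\|z\|+O(1).
\end{align*}
Since $s_f\le s_g$, the inequality $d_f^n\le d_g^m$ implies $\delta_f^n\le\delta_g^m$. Therefore
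\begin{equation}\label{eq_degree}
\deg\phi_{m,n}\le Dd_g^md_f^{-n}\qquad\text{whenever }d_f^n\le d_g^m.
\end{equation}
Define $n(m)$ by $d_f^{n(m)}\le d_g^m<d_f^{n(m)+1}$, and put $\phi_m:=\phi_{m,n(m)}$. Then $\deg\phi_m\le Dd_f$.

We first show that $\phi$ is invertible. If $J$ is its Jacobian determinant, that of $\phi_m$ is a nonzero multiple of $J\circ f^{-n(m)}$ and has bounded degree. By Lemma~\ref{lem_degree}, $J$ is constant. By Jelonek \cite{Jelonek}, the set of values over which a dominant polynomial self-map of $\C^k$ is not proper is either empty or a hypersurface, whose degree is bounded in terms of $k$ and the degree of the map. If $Q$ is a reduced equation of this set for $\phi$, then $Q\circ g^{-m}$ is one for $\phi_m$. By Lemma~\ref{lem_degree} applied to $g$, the polynomial $Q$ is constant. So $\phi$ is a proper local biholomorphism of $\C^k$, hence an automorphism.

Given $j\ge0$, choose $i\geq0$ with $d_f^j\le d_g^i<d_gd_f^j$. Then
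\[
f^j\circ(\phi^{-1}\circ\phi_m)\circ f^{-j}=\phi_{i,j}^{-1}\circ\phi_{i+m,\,j+n(m)}.
\]
By \eqref{eq_degree}, this map has degree at most $D':=(Dd_g)^kd_f$. So all the maps $\phi^{-1}\circ\phi_m$ lie in the finite set $N_{D'}(f)$, and $\phi_m=\phi_{m'}$ for some $m<m'$. This reads
\[
g^{m'-m}\circ\phi=\phi\circ f^{n(m')-n(m)},
\]
and $n(m')>n(m)$ because $g$ has infinite order.

For (a), write the two maps as $\alpha^{-1}\circ f\circ\alpha$ and $\beta^{-1}\circ g\circ\beta$, ordered so that $s_f\le s_g$, and take $\phi=\beta\circ\alpha^{-1}$.

For (b), a dominant map $\phi$ of degree at most $D$ with $\phi(K_f^+)\subset K_f^+$ is an automorphism by the above. It belongs to $N_D(f)$ by \eqref{eq_degree} with $g=f$ and $m=n$, so Theorem~\ref{tm_finite} applies. The converse is clear.

For (c), take $\phi=\mathrm{id}$. The maps $\phi_m$ preserve $K_f^+$ and have degree at most $d_f$. By (b), a coincidence $\phi_m=\phi_{m'}$ occurs with $m'$ bounded in terms of $k$ and $d_f$. \qed

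\section{Top-degree parts of maps sharing the Green measure}\label{sec5}

The aim of this section is the following statement.

\begin{proposition}\label{prop_cones}
Assume $G_f=G_g$. After replacing $f$ and $g$ by iterates, $f_+$ and $f_-$ send each of the cones $X_g^+$, $X_g^-$ into itself, and $g_+$ and $g_-$ send each of the cones $X_f^+$, $X_f^-$ into itself.
\end{proposition}

Call a polynomial map $p:\C^k\to\C^N$ \emph{graded} if each of its components is zero or homogeneous of positive degree. Let $\rk p$ be its generic rank and $Y_p$ the Zariski closure of its image. We view $\ker\d p$ as a subspace of $\C(z)^k$, where $\C(z)$ is the field of rational functions on $\C^k$.

A \emph{splitting} of the set $B$ of Section~\ref{sec2} is a pair $(p,q)$ of graded maps such that $\rk p+\rk q\le k$ and $B=p^{-1}(L)\cap q^{-1}(L')$ for some sets $L,L'$. One may then take $L=p(B)$ and $L'=q(B)$. The common zeros of $p$ and $q$ form a cone contained in $B$, hence reduced to $0$. So $(p,q)$ is a finite map onto $Y_p\times Y_q$, and $\C(z)^k=\ker\d p\oplus\ker\d q$. Let $\Pi_{p,q}$ be the projection onto $\ker\d q$ along $\ker\d p$. By \eqref{eq_B}, $(f_+,f_-)$ is a splitting. So is $(g_+,g_-)$ if $G_f=G_g$.

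The next lemma is a nonlinear version of the fact that $M$-projections of a Banach space commute \cite[Chapter I]{HWW}. Its use of boundary discs is in the spirit of the Remmert--Stein theorem on product domains.

\begin{lemma}\label{lem_split}
The projections attached to any two splittings commute. In particular, only finitely many subspaces $\ker\d p$ arise from splittings.
\end{lemma}

\begin{proof}
Let $(p,q)$ and $(p',q')$ be splittings. By symmetry, it suffices to show that $\Pi_{p',q'}$ preserves $\ker\d p$. It is enough to check this at one point of an arbitrary nonempty Zariski open set $O$. We shrink $O$ so that, on $O$, the maps $(p,q)$ and $(p',q')$ are local biholomorphisms into the smooth parts of $Y_p\times Y_q$ and $Y_{p'}\times Y_{q'}$.

Call $y\in p(B)$ \emph{rigid} if every holomorphic disc in $p(B)$ through $y$ is constant. Rigid points are Zariski dense in $Y_p$. Indeed, let $R$ be a polynomial which is not identically zero on $Y_p$, hence on $p(B)$. Among the points of $p(B)$ where $|R|$ is maximal, take one where $\|y\|$ is maximal. It is rigid by the maximum principle, and $R(y)\ne0$.

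Since $q(B)$ has nonempty interior in $Y_q$, we can therefore find $z\in O$ such that $p(z)$ is rigid and $q(z)$ is interior to $q(B)$. Let $v\in\ker\d p(z)$. Take a small disc $\gamma$ in the fiber of $p$ with $\gamma(0)=z$ and $\gamma'(0)=v$. It lies in $B$. Define a disc $\tilde\gamma$ through $z$ by
\[
p'\circ\tilde\gamma=p'\circ\gamma,\qquad q'\circ\tilde\gamma=q'(z).
\]
It lies in $B$ because $(p',q')$ is a splitting, and $\tilde\gamma'(0)=\Pi_{p',q'}v$. By rigidity, $p\circ\tilde\gamma$ is constant, so $\Pi_{p',q'}v\in\ker\d p(z)$.

Commuting projections are simultaneously diagonalizable, so there are at most $2^k$ of them.
\end{proof}

\begin{lemma}\label{lem_cone}
Let $q$ and $r$ be graded maps. Assume that $X:=\{q=0\}$ is irreducible of dimension $k-\rk q>0$. Then $\dim r(X)\le\rk(\d r|_{\ker\d q})$.
\end{lemma}

\begin{proof}
Let $C$ be the irreducible component through a general point of the fiber of $q$. Then $\dim C=\dim X$ and $\dim r(C)=\rk(\d r|_{\ker\d q})$. The cone over $\overline C\cap H_\infty$ has dimension $\dim C$ and lies in $X$, so it equals $X$. Hence, if some components of $r$ satisfy a nontrivial polynomial relation on $C$, the part of highest weighted degree of this relation holds on $X$. So $\dim r(X)\le\dim r(C)$.
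\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_cones}]
Let $(p,q)$ be $(g_+,g_-)$ or $(g_-,g_+)$. By symmetry, it suffices to find $j\ge1$ such that $f_+^j$ sends $\{p=0\}$ into itself. Put
\[
X:=X_f^+,\qquad E:=\ker\d f_-,\qquad E':=\ker\d f_+,\qquad p_n:=p\circ f_+^n.
\]
By Lemma~\ref{lem_split}, $E=(E\cap\ker\d p)\oplus(E\cap\ker\d q)$. Lemma~\ref{lem_cone} then gives
\[
\dim p(X)+\dim q(X)\le\rk(\d p|_E)+\rk(\d q|_E)=s_f.
\]
Together with \eqref{eq_B}, this shows that $\bigl(p_n,(q\circ f_+^n,f_-^n)\bigr)$ is a splitting for every $n\ge1$. By Lemma~\ref{lem_split}, $\ker\d p_n=\ker\d p_{n+j}$ for some $n,j\ge1$.

As $f_+^n$ maps $\C^k$ onto $X$, the differentials of $p|_X$ and $p_j|_X$ have the same kernel at a general point of $X$. Hence $\dim(p_j,q)(X)=\dim(p,q)(X)=s_f$. By Lemma~\ref{lem_cone},
\[
E\cap\ker\d p_j\cap\ker\d q=0.
\]
The space $E\cap\ker\d p_j$ is invariant under $\Pi_{p,q}$, so it is contained in $E\cap\ker\d p$. These two spaces are equal, because
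\[
\rk(\d p_j|_E)\le\rk p_j=\dim p(X)\le\rk(\d p|_E).
\]
Since $E'\subset\ker\d p_j$, we obtain
\[
\ker\d p=(E\cap\ker\d p)\oplus(E'\cap\ker\d p)\subset\ker\d p_j.
\]
By Lemma~\ref{lem_cone} once more, $p_j$ is constant on the cone $\{p=0\}$, so it vanishes there.
\end{proof}

\section{Unique continuation of Green functions}\label{sec6}

Let $Z\subset H_\infty$ be an irreducible subvariety, with cone $\widehat Z\subset\C^k$. We say that a polynomial automorphism $h$ of degree $\lambda\ge2$ is \emph{attracted by $Z$} if its top-degree part sends $\C^k$ into $\widehat Z$ and has no zero on $\widehat Z\setminus\{0\}$. Such maps are weakly regular in the sense of Guedj and Sibony \cite{GS}.

The map $h$ is then holomorphic near $Z$ in $\P^k$, and it induces a finite endomorphism of $Z$. For $z\in\C^k$ near $Z$, we have
\begin{equation}\label{eq_attract}
\|h(z)\|\asymp\|z\|^\lambda,\qquad\dist(h(z),Z)=O(1/\|z\|),
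\end{equation}
where $\dist$ is the chordal distance on $\P^k$. So $Z$ has arbitrarily small neighborhoods $V$ with $h(V)\Subset V$. The Green function $u:=\lim\lambda^{-n}\log^+\|h^n\|$ is continuous and psh, satisfies $u\circ h=\lambda u$ and $u\le\log^+\|z\|+O(1)$, and is positive exactly on the basin of $Z$ \cite{GS}. The convergence is uniform on $V\cap\C^k$, and $u-\log\|z\|$ extends continuously to $V$.

Put $\kappa:=\lambda-1/2$. If $\|z\|$ is large and $\|h(z)\|\ge\|z\|^\kappa$, then $h(z)$ is within $o(\|h(z)\|)$ of $\widehat Z$, so it lies in $V$. This proves the case $m=1$ of the estimate
\begin{equation}\label{eq_growth}
\log^+\|h^m(z)\|\le\max\bigl(\lambda^mu(z),\kappa^m\log^+\|z\|\bigr)+C_m,
\end{equation}
and the general case follows by induction.

\begin{proposition}\label{prop_continuation}
Let $h_1$ and $h_2$ be attracted by $Z$. If their Green functions $u_1$ and $u_2$ agree near $Z$, then $u_1-u_2=o(\log\|z\|)$ as $z\to\infty$ in $\C^k$.
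\end{proposition}

The proof uses the stable manifolds of points of $Z$, as Bedford and Jonsson \cite{BJ} did for regular endomorphisms. We first recall what is needed.

The current $\ddc u$ extends to $V$ with continuous local potentials. Let $\nu$ be the normalized top power of its restriction to $Z$ (a Dirac mass if $Z$ is a point). It is the equilibrium measure of $h|_Z$ and gives no mass to proper subvarieties. The dynamical degrees of $h|_Z$ are the numbers $\lambda^j$, $0\le j\le\dim Z$, so its topological degree dominates the others. By Guedj's theorem \cite{Guedj}, applied on a desingularization, $\nu$ is ergodic and its Lyapunov exponents along $Z$ are positive. The remaining exponents equal $-\infty$. Indeed, at a general point of $Z$, the differential of $h$ sends $T\P^k$ into $TH_\infty$ and $TH_\infty$ into $TZ$.

For $\zeta\in Z$, put $\zeta_n:=h^n(\zeta)$ and
\[
W(\zeta):=\{w\in\C^k\ ;\ \dist(h^n(w),\zeta_n)=O(e^{-n})\}.
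\]
The stable manifold theorem for non-invertible maps \cite{RS} (see also \cite{Ruelle,BJ}) provides measurable functions $b>a>0$ on $Z$ such that, for $\nu$-almost every $\zeta$, the set
\[
\{w\ ;\ \dist(w,\zeta)<a(\zeta)\text{ and }\forall n\ge0,\ \dist(h^n(w),\zeta_n)\le b(\zeta)e^{-n}\}
\]
is a complex submanifold of $\P^k$ of dimension $k-\dim Z$, transverse to $Z$ at $\zeta$. Let $W_n$ be this manifold at the point $\zeta_n$. With the theorems of Lusin and Birkhoff, we obtain the following properties for $\nu$-almost every $\zeta$. We call such points \emph{typical}.

\begin{itemize}
\item[(P1)] The map $h$ sends the germ of $W_n$ at $\zeta_n$ into $W_{n+1}$, and $W_n$ contains the germ at $\zeta_n$ of $h^{-1}(\zeta_{n+1})$.
\item[(P2)] There is a set $\mathcal N\subset\N$ containing $0$ and having a positive density, along which the $W_n$ have uniform size and transversality. That is, for $n\in\mathcal N$, the points $\zeta_n$ stay in a compact subset of the smooth part of $Z$. In a ball of fixed radius around $\zeta_n$, $W_n$ is the zero set of a holomorphic map $\Theta_n$ to $\C^{\dim Z}$. Both $\Theta_n$ and $(\d\Theta_n|_{T_{\zeta_n}Z})^{-1}$ are bounded independently of $n$.
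\item[(P3)] If $w\in W(\zeta)$, then $h^n(w)\in W_n$ for all large $n\in\mathcal N$.
\end{itemize}
Let $e_n\in\C^k$ be a unit vector representing $\zeta_n$.

\begin{lemma}\label{lem_leaf}
Let $\zeta$ be typical, and let $M$ be a connected, locally closed complex submanifold of $\{u>0\}$. If a nonempty open subset of $M$ lies in $W(\zeta)$, then $M\subset W(\zeta)$ and $u|_M$ is pluriharmonic.
\end{lemma}

\begin{proof}
The psh functions $\psi_n:=\lambda^{-n}\log^+\|h^n\wedge e_n\|$ are locally uniformly bounded. Put $\psi:=\limsup_{n\in\mathcal N}\psi_n$. On $\{u>0\}$,
\[
\psi(w)-u(w)=\limsup_{n\in\mathcal N}\lambda^{-n}\log\dist(h^n(w),\zeta_n).
\]
We claim that, on $\{u>0\}$,
\begin{equation}\label{eq_gap}
\psi\le(1-1/\lambda)u\ \text{ on }W(\zeta),\qquad\psi=u\ \text{ outside }W(\zeta).
\end{equation}
If $w\in W(\zeta)$, then (P3), (P2) and \eqref{eq_attract} give, for large $n\in\mathcal N$,
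\[
\dist(h^n(w),\zeta_n)\le C\dist(h^n(w),Z)\le C'e^{-\lambda^{n-1}u(w)}.
\]
Conversely, if $\psi(w)<u(w)$, then $\dist(h^n(w),\zeta_n)\le e^{-c\lambda^n}$ for some $c>0$ and all large $n\in\mathcal N$. For $m$ large, the interval $[m/2,m]$ meets $\mathcal N$. As $h$ is Lipschitz near $Z$, it follows that $w\in W(\zeta)$. This proves \eqref{eq_gap}.

Let $\Delta\subset M$ be a coordinate ball so small that $\alpha:=(1-1/\lambda)\sup_\Delta u$ is less than $\beta:=\inf_\Delta u$. The upper semicontinuous regularization $\psi^*$ of $\psi|_\Delta$ is psh and bounded, hence lies in $W^{1,2}_{\rm loc}$. It equals $\psi$ almost everywhere. By \eqref{eq_gap}, the Sobolev function $\min(\max(\psi^*,\alpha),\beta)$ takes almost everywhere one of the two values $\alpha$, $\beta$, so it is almost everywhere constant. Thus, if $\Delta\cap W(\zeta)$ has positive measure, then $\psi\le\psi^*\le\alpha$ on all of $\Delta$, and $\Delta\subset W(\zeta)$. By connectedness, $M\subset W(\zeta)$.

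On a compact subset of such a ball, Hartogs' lemma gives $\psi_n\le(\alpha+\beta)/2$ for large $n\in\mathcal N$. Hence $\|h^n\|\sim|\langle h^n,e_n\rangle|$ there, and $u|_M$ is locally the uniform limit of the pluriharmonic functions $\lambda^{-n}\log|\langle h^n,e_n\rangle|$.
\end{proof}

Let now $h_1$ and $h_2$ be as in Proposition~\ref{prop_continuation}. They define the same measure $\nu$. We distinguish the other objects attached to them by an index.

\begin{lemma}\label{lem_germ}
If $\zeta$ is typical for $h_1$ and $h_2$, then $W_0^1$ and $W_0^2$ agree near $\zeta$.
\end{lemma}

\begin{proof}
Let $\tilde h_i(z_0,z):=z_0^{\lambda_i}(1,h_i(z/z_0))$ be the homogeneous lift of $h_i$. Over a neighborhood of $Z$, the functions $\lambda_i^{-n}\log\|\tilde h_i^n\|$ converge uniformly to
\[
\tilde u(z_0,z):=u_i(z/z_0)+\log|z_0|=\log\|(z_0,z)\|+O(1),
\]
which does not depend on $i$. Let $\iota$ be a holomorphic lift of $W_0^1$ to $\C^{k+1}\setminus\{0\}$ near $\zeta$. The diameter of $h_1^n(W_0^1)$ tends to $0$, so
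\[
\tilde u\circ\iota=\lim_{n\to\infty}\lambda_1^{-n}\log|\langle\tilde h_1^n\circ\iota,(0,e_n^1)\rangle|
\]
is pluriharmonic. Multiplying $\iota$ by a nonvanishing function, we may assume $\tilde u\circ\iota=0$. Then $\tilde u\circ\tilde h_2^n\circ\iota=0$ near $\zeta$, so the norms $\|\tilde h_2^n\circ\iota\|$ are bounded above and below. Hence the maps $h_2^n|_{W_0^1}$ are equicontinuous near $\zeta$.

Let $\Theta_n$, $n\in\mathcal N_2$, be the maps given by (P2) for $h_2$. By (P1), $\Theta_n\circ h_2^n=A_n\Theta_0$ near $\zeta$, for some holomorphic matrix $A_n$. Differentiate along $Z$ at $\zeta$. Since the exponents along $Z$ are positive, $\|A_n(\zeta)v\|\to\infty$ for every $v\ne0$.

Suppose that a disc $\gamma$ in $W_0^1$ centered at $\zeta$ is not contained in $W_0^2$ near $\zeta$. Then $\Theta_0\circ\gamma(t)=vt^j+O(t^{j+1})$ with $v\ne0$, and $A_n(\zeta)v$ is the $j$-th Taylor coefficient of $\Theta_n\circ h_2^n\circ\gamma$. By equicontinuity and (P2), these maps are defined and uniformly bounded on a fixed disc. This contradicts Cauchy's estimates. So the germ of $W_0^1$ lies in $W_0^2$, and the two have the same dimension.
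\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_continuation}]
Fix $n\ge1$. Let $\zeta$ be typical for both maps, and let $W$ be a small ball of $W_n^1$ centered at $h_1^n(\zeta)$. Being transverse to $Z$, it is not contained in $H_\infty$. So
\[
M:=h_1^{-n}(W\setminus H_\infty)
\]
is a nonempty connected manifold, contained in $W^1(\zeta)$. By Lemma~\ref{lem_leaf}, the positive function $u_1|_M$ is pluriharmonic.

By (P1) and Lemma~\ref{lem_germ}, $M$ has a nonempty connected open subset which lies in $W^2(\zeta)$ and on which $u_1=u_2$. Let $M_0$ be the component of $M\cap\{u_2>0\}$ containing it. By Lemma~\ref{lem_leaf}, $u_2$ is pluriharmonic on $M_0$, so $u_2=u_1$ on $M_0$. Since $u_1>0$ on $M$, the set $M_0$ is closed in $M$, hence equal to $M$. We conclude that
\[
u_2\circ h_1^{-n}=\lambda_1^{-n}u_1\quad\text{on }W\setminus H_\infty.
\]
Choose $m$, independently of $\zeta$, such that $\kappa_2^m\deg h_1^{-n}\le\lambda_2^m\lambda_1^{-n}$. By \eqref{eq_growth},
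\begin{equation}\label{eq_onleaf}
\log^+\|h_2^m\circ h_1^{-n}(z)\|\le\lambda_2^m\lambda_1^{-n}\log^+\|z\|+O(1)\quad\text{on }W\setminus H_\infty.
\end{equation}

Let $\Sigma\subsetneq H_\infty$ be the zero set of the top-degree part of $h_2^m\circ h_1^{-n}$. By (P1), $W$ contains a germ of the fiber of $h_1:H_\infty\dashrightarrow Z$ over $h_1^{n+1}(\zeta)$. This germ has dimension at least $k-1-\dim Z$. Outside a proper subvariety of $Z$, the fibers of $h_1|_\Sigma$ have smaller dimension. As $\nu$ is invariant and does not charge this subvariety, we may choose $\zeta$ so that $W\cap H_\infty\not\subset\Sigma$. Then \eqref{eq_onleaf} forces
\[
\deg(h_2^m\circ h_1^{-n})\le\lambda_2^m\lambda_1^{-n}.
\]
Using \eqref{eq_growth} for $h_1$, we get on all of $\C^k$
\begin{align*}
u_2=\lambda_2^{-m}u_2\circ(h_2^m\circ h_1^{-n})\circ h_1^n&\le\lambda_1^{-n}\log^+\|h_1^n\|+O(1)\\
&\le u_1+(\kappa_1/\lambda_1)^n\log^+\|z\|+O(1).
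\end{align*}
As $n$ is arbitrary, $u_2\le u_1+o(\log\|z\|)$. The reverse inequality follows by symmetry.
\end{proof}

\section{Proof of Theorem~\ref{tm_measure}}\label{sec7}

\begin{proof}[Proof of the equivalences]
If $g^m$ commutes with $f^n$, it preserves the compact set $K_f$, so $K_f\subset K_g$. By symmetry, (4) implies (3). In view of Lemma~\ref{lem_green}, it remains to prove (4) when $G_f=G_g=:G$. We pass to iterates as in Proposition~\ref{prop_cones}. Write $v\approx w$ when $v-w=o(\log\|z\|)$. This relation is preserved by composition with polynomial automorphisms.

Assume first $f_+\circ g_+\not\equiv0$. The cone $Y:=X_f^+\cap X_g^+$ is sent into itself by $f_+$ and $g_+$, and neither vanishes on $Y\setminus\{0\}$. The closure $\widehat Z$ of $f_+(X_g^+)$ is a nonzero irreducible cone contained in $Y$. Hence
\[
h_1:=f\circ g\qquad\text{and}\qquad h_2:=f\circ g\circ f
\]
are both attracted by $Z$, with degrees $\lambda_1=d_fd_g$ and $\lambda_2=d_f^2d_g$. The maps $f$ and $g$ are holomorphic near $I_f^-\cap I_g^-$ and send this set into itself, and $G=G_f^+=G_g^+$ near it. So $G\circ h_i=\lambda_iG$ near $Z$. Since $G=\log^+\|z\|+O(1)$, it follows that $u_1=G=u_2$ near $Z$.

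By Proposition~\ref{prop_continuation}, $u_1\approx u_2$. Therefore
\[
\lambda_1u_1\circ f=u_1\circ h_2\approx u_2\circ h_2=\lambda_2u_2\approx\lambda_2u_1,
\]
that is, $u_1\circ f\approx d_fu_1$. From $u_1\circ f\circ g=d_fd_gu_1$, we then get $u_1\circ g\approx d_gu_1$.

The same argument applies to $(f^{\pm1},g^{\pm1})$. For two signs $\eps,\eta$, let $u^{\eps\eta}$ be the Green function of $f^\eps\circ g^\eta$ if $f_\eps\circ g_\eta\not\equiv0$, and put $u^{\eps\eta}:=0$ otherwise. With $c_f^+:=d_f$ and $c_f^-:=1/\delta_f$, and similarly for $g$, we obtain
\begin{equation}\label{eq_eigen}
u^{\eps\eta}\circ f\approx c_f^\eps u^{\eps\eta},\qquad u^{\eps\eta}\circ g\approx c_g^\eta u^{\eps\eta}.
\end{equation}
For every $z\ne0$, one of the four vectors $f_\eps\circ g_\eta(z)$ is nonzero. Then $f^\eps\circ g^\eta$ is holomorphic at $[z]\in H_\infty$ and sends it to its attracting set, so $u^{\eps\eta}=\log\|\cdot\|+O(1)$ near $[z]$. Thus
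\begin{equation}\label{eq_max}
\max_{\eps,\eta}u^{\eps\eta}=\log^+\|z\|+O(1).
\end{equation}
By \eqref{eq_eigen}, $u^{\eps\eta}\circ f^n\circ g\circ f^{-n}\approx c_g^\eta u^{\eps\eta}$ for every $n$. With \eqref{eq_max}, this gives $\deg(f^n\circ g\circ f^{-n})\le d_g$. By Theorem~\ref{tm_finite}, $g$ commutes with an iterate of $f$.
\end{proof}

For the last two assertions, we pass to further iterates so that $f$ and $g$ commute, and we keep the above notation. The relations \eqref{eq_eigen} are now equalities. Indeed, when $u^{++}\neq0$, it is the limit of $\lambda_1^{-n}G\circ(f\circ g)^n$. The inequalities $G\circ f\le d_fG$ and $G\circ g\le d_gG$ then pass to $u^{++}$, where they must be equalities since $u^{++}\circ f\circ g=d_fd_gu^{++}$. The other signs are treated in the same way. By \eqref{eq_max}, it follows that
\begin{equation}\label{eq_plus}
G_f^+=\max(u^{++},u^{+-}),\qquad G_g^+=\max(u^{++},u^{-+}).
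\end{equation}
Note also that $u^{\eps\eta}=0$ whenever $X_f^\eps\cap X_g^\eta=\{0\}$.

\begin{proof}[Proof of the criterion for sharing an iterate]
If $I_f^+=I_g^+$, then $X_f^-=X_g^-$, so $u^{+-}=u^{-+}=0$. By \eqref{eq_plus}, $K_f^+=K_g^+$, and Theorem~\ref{tm_Julia} applies. The converse is clear.
\end{proof}

\begin{proof}[Proof of the last assertion]
Replacing $f$ by $f^{-1}$ if necessary, we assume $s_f=1$. The line $X_f^+$ is preserved by $g_+$ and $g_-$, and one of them does not vanish on it. Replacing $g$ by $g^{-1}$ if necessary, we get $X_f^+\subset X_g^+$. Then $u^{+-}=0$, and $u:=u^{++}=G_f^+$ is pluriharmonic on $\{u>0\}$. If $s_g=1$, then $X_f^+=X_g^+$, so $u^{-+}=0$ and we conclude as before. We assume $s_g>1$ and seek a contradiction.

Let $(a,b)\in\Z^2$ act by $h=f^a\circ g^b$. Then $u^{\eps\eta}\circ h=e^{\chi^{\eps\eta}(h)}u^{\eps\eta}$, where $\chi^{\eps\eta}(h):=a\log c_f^\eps+b\log c_g^\eta$. Since $s_f\ne s_g$, neither $\chi^{-+}$ nor $\chi^{--}$ is proportional to $\chi:=\chi^{++}$.

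\emph{Step 1: multipliers.} By \cite{DS_saddle}, $f$ has a saddle periodic point $p$ with one-dimensional unstable manifold. There are finitely many points of each period, so we may assume that $f$ and $g$ fix $p$. Let $\gamma:\C\to\C^k$ parametrize the unstable manifold, with $\gamma(0)=p$. Then $h\circ\gamma(t)=\gamma(\alpha(h)t)$ for a character $\alpha:\Z^2\to\C^*$. The function $v:=u\circ\gamma$ is unbounded, because $\gamma(\C)\subset K_f^-$ is unbounded. From $v(\alpha(h)t)=e^{\chi(h)}v(t)$, we see that $\log|\alpha|$ is a positive multiple of $\chi$.

Let $\ell_2,\dots,\ell_k$ be the logarithms of the moduli of the other joint eigenvalues at $p$. We claim that none of these linear forms is proportional to $\chi$. Otherwise, as $\ell_i(f)<0$, some $\ell_i$ is a negative multiple of $\chi$. Choose $h,h'$ in $\{\chi>0\}$ with directions close to the two directions of the line $\ker\chi\subset\R^2$. Then each of $\chi$, $\chi^{-+}$, $\chi^{--}$ is positive at $h$ or at $h'$. The strong stable manifold of $h$ at $p$ is invariant under $h'$. The strong stable manifold of $h'$ inside it has positive dimension, so it contains a nonconstant entire curve. All the functions $u^{\eps\eta}$ vanish on this curve. By \eqref{eq_max} it is bounded, which is absurd.

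\emph{Step 2: an invariant form.} By the claim, we can choose $h$ with $\chi(h)>0$ and $\ell_i(h)\notin\Z\log|\alpha(h)|$ for all $i$. Consider the equation
\begin{equation}\label{eq_form}
\omega(\alpha(h)t)\circ\d h(\gamma(t))=\alpha(h)\,\omega(t),\qquad\omega(0)(\gamma'(0))=1,
\end{equation}
for a field of covectors $\omega$ along $\gamma$. There is no resonance, so it has a unique formal solution. As $|\alpha(h)|>1$, this solution converges, by contraction on series vanishing to high order, and the equation extends it to $\C$. By uniqueness, \eqref{eq_form} then holds for every $h\in\Z^2$. Moreover $\omega(\gamma')\equiv1$.

On $\{v>0\}$, put $\theta:=\partial u(\gamma)-(\partial_tv)\,\omega$. This field is conormal to $\gamma$ and satisfies $h^*\theta=e^{\chi(h)}\theta$. We show that $\theta=0$. Take a long vector $e\in\ker\chi$ and, for $j\in\Z$, a point $h_j\in\Z^2$ nearest to $je$. The increments $h_{j+1}-h_j$ take finitely many values. Since $\ell_i(e)\ne0$ for all $i$ and $e$ is long, they all expand one fixed subspace of the conormal space at $p$ and contract a fixed complement. The numbers $\chi(h_j)$ are bounded, so for $t$ small the points $\gamma(\alpha(h_j)t)$ all stay close to $p$. By the usual cone argument, every nonzero conormal vector at $\gamma(t)$ has an unbounded orbit under $(h_j)_{j\in\Z}$. But the orbit of $\theta(t)$ is bounded, because the points $\alpha(h_j)t$ stay in a compact subset of $\{v>0\}$. So $\theta=0$ for small $t$, hence everywhere by invariance.

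\emph{Step 3: decay.} Write $\alpha:=\alpha(f)$, $d:=d_f$ and $\psi_n(t):=d^{-n}\log\|\omega(\alpha^nt)\|$. We have $\log^+\|\gamma\|=v+O(1)$. Iterating \eqref{eq_form} for $f$ thus gives $\psi_n\le Cv+o(1)$ locally uniformly. From $\omega(\gamma')=1$ and Cauchy's estimates, the $\psi_n$ are locally uniformly bounded below.

If $v(t)>0$, then $z_n:=\gamma(\alpha^nt)$ tends to the point $I_f^-$. Near that point, $u$ is pluriharmonic and equals $\log\|z\|+O(1)$. So $\|\partial u(z_n)\|=O(1/\|z_n\|)=O(e^{-d^nv(t)})$. By Step 2,
\[
\partial u(z_n)=(d/\alpha)^n\,\partial_tv(t)\,\omega(\alpha^nt),
\]
and $\partial_tv\ne0$ almost everywhere on $\{v>0\}$. Hence $\limsup\psi_n\le-v$ almost everywhere on $\C$. The upper semicontinuous regularization of $\limsup\psi_n$ is therefore a nonpositive subharmonic function on $\C$, so it is a finite constant. This is impossible, since $v$ is unbounded.
\end{proof}

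\begin{proof}[Proof of Corollary~\ref{cor_periodic}]
By Lee \cite[Theorem A]{Lee}, the Galois orbits of a sequence of periodic points of $f$ having finitely many terms in each proper subvariety equidistribute to $\mu_f$. A Zariski dense set of common periodic points contains such a sequence. So $\mu_f=\mu_g$, and Theorem~\ref{tm_measure} applies. Conversely, maps with commuting iterates have the same periodic points, because there are finitely many of each period. These points are Zariski dense \cite[Theorem C]{Lee}.
\end{proof}

\section{Examples}\label{sec8}

\begin{example}
Let $h$ be a H\'enon map. Following \cite{Vigny}, the H\'enon--Sibony maps $(h,\dots,h,h)$ and $(h,\dots,h,h^{-1})$ have the same Green measure. So in every even dimension $k\ge4$, condition (4) of Theorem~\ref{tm_measure} cannot be replaced by a relation $f^n=g^{\pm m}$. Similarly, $(h,h)$ and $(h,h^2)$ have the same forward Julia set and share no iterate. So the conjugacy assumption in Theorem~\ref{tm_Julia}(a) is needed for both maps.
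\end{example}

\begin{example}\label{ex_p}
Over an algebraically closed field of characteristic $p>0$, consider the H\'enon map $f(x,y)=(x^p+y,x)$. As is well known, it is additive, and so it conjugates the translation by $a$ to the translation by $f(a)$. Thus $N_1(f)$ contains all translations, and Theorem~\ref{tm_finite} fails.
\end{example}

\begin{remark}
We do not know whether two H\'enon--Sibony maps with the same Green measure and no relation $f^n=g^{\pm m}$ must have iterates which split as products. Nor do we know whether such pairs exist in odd dimensions $k\ge5$. Finally, unlike Theorem~\ref{tm_Julia}(a), Theorem~\ref{tm_measure} requires $f$ and $g$ to be regular in the same coordinates. Without this assumption, the problem is not completely solved even for $k=2$ \cite{Dujardin}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BCW} H. Bass, E. Connell, D. Wright, \emph{The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. 7 (1982).
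\bibitem{BJ} E. Bedford, M. Jonsson, \emph{Dynamics of regular polynomial endomorphisms of $\C^k$}, Amer. J. Math. 122 (2000).
\bibitem{BT} E. Bedford, B. A. Taylor, \emph{Plurisubharmonic functions with logarithmic singularities}, Ann. Inst. Fourier 38 (1988).
\bibitem{BPV} S. Bera, R. Pal, K. Verma, \emph{A rigidity theorem for H\'enon maps}, Eur. J. Math. 6 (2020).
\bibitem{BV} S. Bera, K. Verma, \emph{Rigidity of the escaping set of polynomial automorphisms of $\C^2$}, arXiv:2601.07681.
\bibitem{Brunella} M. Brunella, \emph{Minimal models of foliated algebraic surfaces}, Bull. Soc. Math. France 127 (1999).
\bibitem{DS_rigidity} T.-C. Dinh, N. Sibony, \emph{Rigidity of Julia sets for H\'enon type maps}, J. Mod. Dyn. 8 (2014).
\bibitem{DS_saddle} T.-C. Dinh, N. Sibony, \emph{Equidistribution of saddle periodic points for H\'enon-type automorphisms of $\C^k$}, Math. Ann. 366 (2016).
\bibitem{Dujardin} R. Dujardin, \emph{Polynomial automorphisms of $\C^2$ with the same equilibrium measure}, arXiv:2610.37600.
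\bibitem{DF} R. Dujardin, C. Favre, \emph{The dynamical Manin--Mumford problem for plane polynomial automorphisms}, J. Eur. Math. Soc. 19 (2017).
\bibitem{Essen} A. van den Essen, \emph{Polynomial automorphisms and the Jacobian conjecture}, Progr. Math. 190, Birkh\"auser, 2000.
\bibitem{Guedj} V. Guedj, \emph{Ergodic properties of rational mappings with large topological degree}, Ann. of Math. 161 (2005).
\bibitem{GS} V. Guedj, N. Sibony, \emph{Dynamics of polynomial automorphisms of $\C^k$}, Ark. Mat. 40 (2002).
\bibitem{HWW} P. Harmand, D. Werner, W. Werner, \emph{$M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math. 1547, Springer, 1993.
\bibitem{Jelonek} Z. Jelonek, \emph{The set of points at which a polynomial map is not proper}, Ann. Polon. Math. 58 (1993).
\bibitem{Lamy} S. Lamy, \emph{L'alternative de Tits pour $\mathrm{Aut}[\C^2]$}, J. Algebra 239 (2001).
\bibitem{Lee} C. G. Lee, \emph{The equidistribution of small points for strongly regular pairs of polynomial maps}, Math. Z. 275 (2013); arXiv:1203.1224.
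\bibitem{Ruelle} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES 50 (1979).
\bibitem{RS} D. Ruelle, M. Shub, \emph{Stable manifolds for maps}, in: Global theory of dynamical systems, Lecture Notes in Math. 819, Springer, 1980.
\bibitem{Sibony} N. Sibony, \emph{Dynamique des applications rationnelles de $\P^k$}, Panor. Synth\`eses 8, Soc. Math. France, 1999.
\bibitem{Vigny} G. Vigny, \emph{Rigidity of the Julia set for H\'enon--Sibony maps}, arXiv:2605.20935.
\bibitem{Zhang} Y. Zhang, \emph{Measure rigidity for regular polynomial endomorphisms and applications}, arXiv:2608.23749.
\end{thebibliography}

\end{document}
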